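\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\orb}{\mathrm{orb}}

\begin{document}

\title[Classification of Holographic Permutation Orbifolds]
{Classification of Holographic Permutation Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Symmetric orbifolds of a two dimensional conformal field theory have a
Hawking--Page phase transition at large $N$, and their number of
states grows like $e^{2\pi\Delta}$. We determine which other
permutation groups share these properties. Transitive groups $G$ of
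degree $N$ produce the Hawking--Page free energy for every seed theory
exactly when $|G|^{1/N}\to\infty$, and there is a similar criterion
for intransitive groups. If the spectrum has a large $N$ limit, then
either the groups are built from boundedly many alternating and
bounded layers and the growth is $e^{(2\pi+o(1))\Delta}$, or the
growth is at least factorial, with a sharp constant. In particular, no
such limit has a higher Hagedorn temperature than the symmetric
orbifold. The main tool is an estimate for commuting pairs in an
arbitrary permutation group.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction and summary of results}

A permutation orbifold is obtained from $N$ copies of a two
dimensional conformal field theory by dividing by a group which
permutes the copies. Its spectrum depends only on the group and on the
torus partition function of the original theory. Accordingly, by a
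\emph{seed} we mean an $SL_2(\Z)$-invariant function on the upper half
plane with an absolutely convergent expansion
\begin{equation}
Z(\tau)=\sum_{\nu}e^{2\pi i s_\nu\tau_1}\,e^{-2\pi\tau_2(\Delta_\nu-E)},
\qquad \tau=\tau_1+i\tau_2,
\label{1.1}
\end{equation}
where $E>0$, $s_\nu\in\Z$, $\Delta_\nu\ge0$, and exactly one index
$\nu$, the vacuum, has $\Delta_\nu=0$. The indices $\nu$ are called
states, and $\Delta_\nu$ is the dimension of $\nu$. A compact unitary
theory with central charges $c\equiv\bar c \pmod{24}$ gives a seed with
$E=(c+\bar c)/24$. The modular function $j$ is an example. Modular
invariance forces a seed to have infinitely many states, and we write
$\Delta_*$ for the smallest positive dimension.

Let $G$ be a permutation group on a set $\Omega$ of $N$ points. A
commuting pair $x,y\in G$ defines an $N$-sheeted covering of the torus
$\mathbb{C}/(\Z+\Z\tau)$. Its connected components correspond to the
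orbits $O$ of $\langle x,y\rangle$ on $\Omega$. They are the tori
$\mathbb{C}/\Lambda_O$, where $\Lambda_O$ consists of those $j+k\tau$
for which $x^jy^k$ acts trivially on $O$. Regarding $Z$ as a function
of lattices, the partition function of the permutation orbifold is
given by Bantay's formula \cite{Ban}:
\begin{equation}
Z_G(\tau)=\frac1{|G|}\sum_{xy=yx}\ \prod_{O}Z(\Lambda_O).
\label{1.2}
\end{equation}
This function is again modular invariant. As we recall in \S3, it is a
sum over the states of the orbifold, so that for $\beta>0$
\begin{equation}
Z_G(i\beta/2\pi)=e^{\beta NE}z_G(\beta),\qquad
z_G(\beta)=\sum_{\text{states}}e^{-\beta\Delta}.
\label{1.3}
\end{equation}
Let $\rho_G(\Delta)$ be the number of states of the orbifold of
dimension at most $\Delta$.

A \emph{family} is a sequence of permutation groups $(G_n,\Omega_n)$
whose degrees $N=|\Omega_n|$ tend to infinity. We often omit the index
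$n$. Two properties of a family are of interest in holography. First,
it has the \emph{Hawking--Page free energy} for the seed $Z$ if
\begin{equation}
\lim_{n\to\infty}\frac1N\log Z_{G_n}(i\beta/2\pi)
=E\max\Bigl(\beta,\frac{4\pi^2}{\beta}\Bigr)
\qquad\text{for all }\beta>0.
\label{1.4}
\end{equation}
This is the free energy of three dimensional gravity. Hartman, Keller
and Stoica \cite{HKS} showed that it follows from a bound of the form
$e^{2\pi\Delta}$ on the number of light states. Second, the family
\emph{has a large $N$ limit} if, for every $\Delta$, the numbers
$\rho_{G_n}(\Delta)$ are eventually equal to a constant $\rho(\Delta)$.
Exponential growth of $\rho$ is called Hagedorn growth, and it is
regarded as a sign of strings in the dual theory.

For the symmetric groups $\fS_N$, the functions \eqref{1.2} are the
coefficients of the infinite product of Dijkgraaf, Moore, Verlinde and
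Verlinde \cite{DMVV}. From this product one obtains both \eqref{1.4}
and $\log\rho(\Delta)\sim2\pi\Delta$ \cite{K}, \cite{HKS}. The problem
of finding all the holographic permutation orbifolds goes back to
Haehl and Rangamani \cite{HR} and to Belin, Keller and Maloney
\cite{BKM1}, \cite{BKM2}, who related the existence of a large $N$
limit to the number of orbits on $k$-tuples. In \cite{BKM1}, Hagedorn
growth is proposed as a general feature of large $N$ limits, and it is
obtained for permutation orbifolds up to a logarithm: the untwisted
sector gives a lower bound of order $\Delta/\log\Delta$ for
$\log\rho(\Delta)$. Keller and M\"uhlmann \cite{KM} found families for
which $\rho$ grows faster than exponentially. To our knowledge, it has
remained open which families satisfy \eqref{1.4}, whether the
exponential growth rate of $\rho$ can be smaller than $2\pi$, and
which larger rates can occur. The difficulty lies in the twisted
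sectors, since a general group has no product formula.

Our first theorem concerns the free energy. For a $G$-invariant subset
$S\subset\Omega$, let $G^S$ be the permutation group induced on $S$.

\begin{thmA}[Hawking--Page Criterion]
For any family $(G_n,\Omega_n)$, the following are equivalent.
\begin{enumerate}
\item[(i)] The family has the Hawking--Page free energy for every seed.
\item[(ii)] For every $r$, the number of orbits of $G_n$ on the
colorings of $\Omega_n$ with $r$ colors is $e^{o(N)}$.
\item[(iii)] For every $0<\varepsilon\le1$, the minimum of
$|G_n^S|^{1/N}$ over the invariant subsets $S$ with
$|S|\ge\varepsilon N$ tends to infinity.
\end{enumerate}
For transitive groups, these conditions say that $|G_n|^{1/N}\to\infty$.
\end{thmA}

The words ``for every seed'' cannot be replaced by ``for some seed''.
An example is given at the end of \S3.

To describe the large $N$ limits, we need one more definition. An
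equivariant surjection $X\to X'$ of finite $G$-sets will be called
\emph{alternating} if the group induced by $G$ on $X$ contains the
direct product of the alternating groups of all the fibres. The
\emph{height} of $(G,\Omega)$ is the least $b\ge1$ for which $\Omega$
can be mapped to a point by a chain of at most $b$ equivariant
surjections, each of which is alternating or has fibres of size at
most $b$. For instance, the groups $\fS_m$, $\fA_m$, $\fS_m\wr\fS_m$,
and $H\wr\fS_m$ with $H$ fixed, in their usual actions, have bounded
height.

\begin{thmB}[Hagedorn Dichotomy]
Let $Z$ be a seed, and let $(G_n,\Omega_n)$ be a family which has a
large $N$ limit.
\begin{enumerate}
\item[(i)] If the heights are bounded, then
\begin{equation}
\lim_{\Delta\to\infty}\frac{\log\rho(\Delta)}{\Delta}=2\pi .
\label{1.5}
\end{equation}
Moreover, $z_{G_n}(\beta)$ is bounded in $n$ for each $\beta>2\pi$,
and \eqref{1.4} holds.
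\item[(ii)] If the heights are unbounded, then
\begin{equation}
\liminf_{\Delta\to\infty}\frac{\log\rho(\Delta)}{\Delta\log\Delta}
\ge\frac1{\Delta_*}.
\label{1.6}
\end{equation}
Equality holds for $\fS_n\times\fS_n$ acting on an $n\times n$ array.
\end{enumerate}
\end{thmB}

Thus slower than Hagedorn growth never occurs, and $2\pi$ is the only
finite exponential rate. Any exponential upper bound on $\rho$ already
implies the sharp one, as well as the Hawking--Page free energy.

The upper bounds in both theorems come from a statement about finite
groups. Let $o(x)$ and $o(x,y)$ be the numbers of orbits of $\langle
x\rangle$ and $\langle x,y\rangle$ on $\Omega$. For a real number
$r\ge1$, put
\begin{equation}
\chi_r(G)=\frac1{|G|}\sum_{x}r^{o(x)},\quad
\chi^{\orb}_r(G)=\frac1{|G|}\sum_{xy=yx}r^{o(x,y)},\quad
\theta_r(G)=\max_S\frac{r^{|S|}}{|G^S|},
\label{1.7}
\end{equation}
where $S$ runs over the invariant subsets, including the empty one.
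For an integer $r$, the first two numbers are the ordinary and the
orbifold Euler characteristics of the set of $r$-colorings of $\Omega$
modulo $G$.

\begin{thmC}[Commuting Pair Estimate]
For every $\delta>0$ there is a positive integer $C$ such that, for
every permutation group $G$ of degree $N$ and every $r\ge1$,
\begin{equation}
\theta_r(G)\le\chi_r(G)\le\chi_r^{\orb}(G)\le e^{\delta N}\theta_{Cr}(G).
\label{1.8}
\end{equation}
\end{thmC}

For $r=1$, this shows that a transitive group of order at least $C^N$
has at most $e^{\delta N}$ conjugacy classes. Without a hypothesis on
the order, the number of classes can be exponential in $N$, and it is
at most $5^{(N-1)/3}$ for $N\ge4$ \cite{GM}. The connection between
few orbits on colorings and large alternating composition factors is
due to Babai and Pyber \cite{BP}.

The group theory behind Theorem B has close relatives in model theory.
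Gaps in the growth of orbit numbers of infinite permutation groups
were found by Macpherson \cite{Mac}, and groups of bounded height are
finite analogues of the automorphism groups of the hereditarily
cellular structures studied in \cite{Br}, \cite{Bo}. Finite groups
with few orbits on tuples are classified in \cite{KLM}, \cite{CH}. We
do not use these theories, and give a direct argument instead. We do
use two consequences of the classification of finite simple groups: a
primitive group of degree $m$ which does not contain $\fA_m$ has order
less than $50m^{\sqrt m}$ \cite{Mar}, and it is not $6$-transitive
\cite{C}.

In section 2 we prove Theorem C. In section 3 we use it to bound all
the twisted sectors of an orbifold by an untwisted count, and we
deduce Theorem A. Section 4 shows that groups with few orbits on
finite sets have bounded height, and Theorem B is proved in section 5.

\section{Commuting pairs in permutation groups}

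We begin with the symmetric groups, where commuting pairs can be
counted exactly by decomposing coverings of a torus into connected
ones. Formula \eqref{2.1} below is due to Hirzebruch and H\"ofer
\cite{HH}. See \cite{T} for this decomposition over an arbitrary base
manifold and for wreath products.

\begin{prop}\label{P2.1}
\textup{(i)} We have
\begin{equation}
\sum_{m\ge0}\chi^{\orb}_u(\fS_m)\,w^m=\prod_{j\ge1}(1-w^j)^{-u}.
\label{2.1}
\end{equation}
\textup{(ii)} Let $\Z^2$ act on a finite set $I$ with $p$ orbits, and
let $\Xi\to I$ be a map whose fibres have $m$ points. Summing over all
actions of $\Z^2$ on $\Xi$ which make this map equivariant, we have
\begin{equation}
\sum u^{|\Xi/\Z^2|}=(m!)^{|I|}\,\chi^{\orb}_u(\fS_m)^{p}.
\label{2.2}
\end{equation}
\end{prop}

\begin{proof}
Transitive $\Z^2$-sets with $d$ points correspond to subgroups of
index $d$. There are $\sigma(d)=\sum_{j|d}j$ of them, and each has $d$
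automorphisms. Hence the left side of \eqref{2.1} equals
$\exp\bigl(u\sum_d\sigma(d)w^d/d\bigr)$, which is the right side.

Both sides of \eqref{2.2} are multiplicative over the orbits of $I$,
so we may assume that $I=\Z^2/\Lambda$. Fix coset representatives for
$\Lambda$. An action on $\Xi$ amounts to an action of $\Lambda$ on the
fibre over the base point, together with arbitrary bijections from
this fibre to the other $|I|-1$ fibres. Its orbits correspond to those
of $\Lambda$. Since $\Lambda\cong\Z^2$, the sum is
$(m!)^{|I|-1}\cdot m!\,\chi^{\orb}_u(\fS_m)$.
\end{proof}

We will use the following construction here and in \S4. Let $m\ge7$,
so that the subgroups of index $m$ in $\fA_m$ are exactly the $m$
point stabilizers. Suppose that $L=T_1\times\dots\times T_k$, with
$T_j\cong\fA_m$, is a normal subgroup of a group $G$. Let $\Xi_j$ be
the set of the $m$ subgroups of $L$ obtained by replacing the factor
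$T_j$ by a subgroup of index $m$, and put
\begin{equation}
\Xi(L)=\Xi_1\sqcup\dots\sqcup\Xi_k .
\label{2.3}
\end{equation}
Then $G$ acts on $\Xi(L)$ by conjugation, and $L$ acts as
$\prod_j\fA(\Xi_j)$. Suppose that $Y$ is a $G$-set in which every
$L$-orbit has $m$ points, with $L$ inducing the alternating group on
it. Sending a point to its stabilizer in $L$ gives a $G$-map
$Y\to\Xi(L)$, and this map takes each $L$-orbit bijectively onto some
$\Xi_j$.

The next proposition is the main step. It says that the probability of
having many orbits is small to a degree governed by the order of the
group.

\begin{prop}\label{P2.2}
For every $\delta>0$ there is $C_0\ge1$ with the following property.
Let a finite group $G$ act transitively on $X$, and let $M$ be a
normal subgroup acting faithfully. Let $x_0,y_0\in G$ and
$1\le p\le|X|$. Then the number of commuting pairs in $x_0M\times
y_0M$ having exactly $p$ orbits on $X$ is at most
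\begin{equation}
e^{\delta|X|}\,C_0^{\,p}\,|M|^{1-p/|X|}.
\label{2.4}
\end{equation}
\end{prop}

\begin{proof}
We first fix constants. Put $\varepsilon=\delta/3$ and
$w=e^{-\varepsilon/3}$, and choose $0<\eta\le1$ with
$\prod_j(1-w^j)^{-\eta}\le e^{\varepsilon/3}$. Choose $m_0\ge7$ so
that for all $m>m_0$
\[
\eta m\ge1,\qquad 2\le e^{\varepsilon m/3},\qquad
50m^{\sqrt m}\le e^{\varepsilon m/2}.
\]
For such $m$, formula \eqref{2.1} gives
\begin{equation}
\chi^{\orb}_{\eta m}(\fS_m)\le w^{-m}\prod_{j\ge1}(1-w^j)^{-\eta m}
\le e^{2\varepsilon m/3}.
\label{2.5}
\end{equation}
Finally, choose a positive integer $\ell$ with $m_0^{2/\ell}\le
e^{\varepsilon}$, and let $C_1=\max\bigl(1/\eta,(m_0!)^{\ell^3}\bigr)$.

Take a maximal chain of proper quotients of $G$-sets
\[
X=X_0\to X_1\to\dots\to X_s=\text{point}.
\]
Let $M_i$ be the kernel of the action of $M$ on $X_i$. These subgroups
are normal in $G$, with $M_0=1$ and $M_s=M$. Call a pair in $G/M_i$
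\emph{admissible} if it is the image of one of the pairs to be
counted. There is at most one admissible pair in $G/M_s$. Put
$\alpha=p/|X|$. If $Y$ is a quotient $G$-set of $X_i$, then the fibres
of $X\to Y$ have $|X|/|Y|$ points. Hence an admissible pair in $G/M_i$
has at least $\alpha|Y|$ and at most $p$ orbits on $Y$.

Fix $i\ge1$, and write $|X_i|=v$ and $|X_{i-1}|=mv$. By maximality of
the chain, the stabilizer of a point of $X_i$ induces a primitive
group $P$ of degree $m$ on the fibre over it. The group
$F=M_i/M_{i-1}$ acts faithfully on $X_{i-1}$ and preserves every
fibre, so $|F|\le|P|^v$. We claim that an admissible pair $(\bar
x,\bar y)$ in $G/M_i$ has at most
\begin{equation}
|F|^{1-\alpha}\,e^{\varepsilon mv}\,C_1^{\alpha mv+\min(p,v)}
\label{2.6}
\end{equation}
admissible lifts to $G/M_{i-1}$. There are three cases.

\emph{Case 1: $m\le m_0$.} Let $O$ be an orbit of $\langle\bar x,\bar
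y\rangle$ on $X_i$. The group induced on $O$ is abelian, so it is
regular of order $|O|$. Suppose that $\bar x\bar y^a$ and $\bar x\bar
y^{a'}$ both have order at most $\ell$ on $O$, where $1\le
a<a'\le\ell$. They generate a subgroup of order at most $\ell^2$ and
of index at most $a'-a$, and therefore $|O|<\ell^3$. It follows that
the average over $1\le a\le\ell$ of the number of cycles of $\bar
x\bar y^a$ on $O$ is at most $\ell^3+2|O|/\ell$. So for some $a$, the
number $\kappa$ of cycles of $\bar x\bar y^a$ on $X_i$ satisfies
\[
\kappa\le\ell^3\min(p,v)+2v/\ell .
\]
A commuting lift $(x,y)$ is determined by the commuting pair $(g,y)$,
where $g=xy^a$. There are $|F|$ choices for $g$, and then at most
$|C_F(g)|$ choices for $y$. An element of $C_F(g)$ is determined by
its action on one fibre over each of the $\kappa$ cycles. Thus there
are at most $|F|(m!)^{\kappa}$ lifts. Since $|F|^{\alpha}\le
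m_0^{\alpha mv}$ and $(m!)^{2v/\ell}\le e^{\varepsilon mv}$, we obtain
\eqref{2.6}.

\emph{Case 2: $m>m_0$, and either $F=1$ or $P$ does not contain
$\fA_m$.} By the order bound of \cite{Mar}, the total number of lifts
is $|F|^2\le e^{\varepsilon mv}$. This again gives \eqref{2.6}.

\emph{Case 3: $m>m_0$, $F\ne1$, and $P$ contains $\fA_m$.} Since $G$
permutes the fibres transitively, $F$ induces a nontrivial normal
subgroup of $P$ on each of them. So the commutator subgroup $L$ of $F$
is a subdirect product of $v$ copies of $\fA_m$. A subdirect product
of nonabelian simple groups is a direct product of full diagonal
subgroups on disjoint sets of coordinates \cite{S}. Hence
$L\cong\fA_m^{\,k}$ for some $k\le v$, and $\Xi=\Xi(L)$ is a quotient
$G$-set of $X_{i-1}$. Every fibre is mapped bijectively onto some
$\Xi_j$. Therefore $F$ acts faithfully on $\Xi$, and
\[
\prod_{j=1}^k\fA(\Xi_j)\subset F\subset\prod_{j=1}^k\fS(\Xi_j).
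\]
In particular, $(m!)^k\le2^k|F|$ and $|F|\le m^{mk}$. Distinct
commuting lifts of $(\bar x,\bar y)$ give distinct actions of $\Z^2$
on $\Xi$, and all of these cover the same action on the set of indices
$j$. An admissible lift has at least $\alpha mk$ orbits on $\Xi$. We
apply \eqref{2.2} with $u=\eta m\ge1$, and then \eqref{2.5}. The
number of admissible lifts is at most
\[
(\eta m)^{-\alpha mk}(m!)^k e^{2\varepsilon mk/3}
\le\eta^{-\alpha mk}\,|F|^{1-\alpha}\,2^k e^{2\varepsilon mk/3},
\]
which is bounded by \eqref{2.6}. This proves the claim.

It remains to multiply the bounds \eqref{2.6} over $i$. Since
$|X_i|\le2^{-i}|X|$, the sum of the numbers $mv$ is at most $2|X|$,
and for any positive integer $h$ the sum of the numbers $\min(p,v)$ is
at most $hp+2^{-h}|X|$. Choose $h$ with $2^{-h}\log
C_1\le\varepsilon$. The product is then at most
$|M|^{1-\alpha}e^{3\varepsilon|X|}C_1^{(2+h)p}$, which is \eqref{2.4}
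with $C_0=C_1^{2+h}$.
\end{proof}

To pass to intransitive groups, we treat the orbits one at a time, in
an order adapted to the pairs being counted.

\begin{proof}[Proof of Theorem C]
A proportion $1/|G^S|$ of the elements of $G$ fix $S$ pointwise, and
these have at least $|S|$ cycles. This gives the first inequality in
\eqref{1.8}. The second follows by keeping only the terms with $y=1$.

For the third, let $\Omega_1,\dots,\Omega_k$ be the orbits of $G$. Fix
integers $1\le p_j\le|\Omega_j|$, and consider the commuting pairs
having exactly $p_j$ orbits on $\Omega_j$ for every $j$. Renumber the
orbits so that the ratios $\alpha_j=p_j/|\Omega_j|$ satisfy
$\alpha_1\ge\dots\ge\alpha_k$, and put $\alpha_{k+1}=0$. Let
$S_j=\Omega_1\cup\dots\cup\Omega_j$, and let $M_j$ be the kernel of
$G^{S_j}\to G^{S_{j-1}}$. It acts faithfully on $\Omega_j$. We apply
Proposition \ref{P2.2} to $G^{S_j}$, $M_j$ and $\Omega_j$, for
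$j=1,\dots,k$ in turn. Since $|G^{S_j}|=|M_1|\cdots|M_j|$, the
contribution of our pairs to $\chi_r^{\orb}(G)$ is at most
\[
e^{\delta N}\prod_j\frac{(C_0r)^{p_j}}{|M_j|^{\alpha_j}}
=e^{\delta N}\,2^{-\sum p_j}\prod_j
\biggl(\frac{(2C_0r)^{|S_j|}}{|G^{S_j}|}\biggr)^{\alpha_j-\alpha_{j+1}}.
\]
The exponents in the last product are nonnegative, their sum is
$\alpha_1\le1$, and $\theta_{2C_0r}(G)\ge1$. So this product is at
most $\theta_{2C_0r}(G)$. The sum of $2^{-\sum p_j}$ over all choices
of the $p_j$ is at most $1$. Hence \eqref{1.8} holds for any integer
$C\ge2C_0$.
\end{proof}

\section{Free energy of permutation orbifolds}

First we recall the states of a permutation orbifold \cite{DMVV},
\cite{Ban}. Let $\cH$ be the vector space whose basis is the set of
states of the seed. For $x\in G$, the twisted sector $\cH_x$ is the
tensor product of one copy of $\cH$ for each cycle of $x$. A state
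$\nu$ placed on a cycle of length $l$ is assigned the dimension
\begin{equation}
\frac{\Delta_\nu}{l}+E\Bigl(l-\frac1l\Bigr),
\label{3.1}
\end{equation}
and dimensions are added over the cycles. The centralizer of $x$ in
$\fS(\Omega)$ is a product of wreath products $\Z_l\wr\fS_{k_l}$. It
acts on $\cH_x$ as follows. The symmetric groups permute the factors,
and the restriction of $x$ to a cycle of length $l$ multiplies the
state $\nu$ on this cycle by $e^{-2\pi is_\nu/l}$.

From now on let $\tau=i\beta/2\pi$. Suppose that an orbit $O$ of a
commuting pair $(x,y)$ consists of $d$ cycles of $x$ of length $l$,
and that $y^d=x^{-b}$ on $O$. Then $Z(\Lambda_O)=Z((d\tau+b)/l)$. A
basis vector contributes to the trace of $y$ only if it places the
same state on these $d$ cycles. It follows that
\[
\operatorname{Tr}_{\cH_x}\bigl(y\,e^{-\beta\Delta}\bigr)
=\prod_Oe^{-\beta E|O|}Z(\Lambda_O).
\]
Averaging over $y$, we obtain \eqref{1.3}, in which the states of the
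orbifold form a homogeneous basis of
\begin{equation}
\bigoplus_{(x)}\cH_x^{\,C_G(x)} .
\label{3.2}
\end{equation}
Here $(x)$ runs over the conjugacy classes of $G$. The summand with
$x=1$ is the untwisted sector. Its states correspond to the $G$-orbits
of maps from $\Omega$ to the set of states of the seed.

Next we estimate the contribution of one connected covering. If a
lattice has covolume $A$ and a shortest nonzero vector $v$, then its
modulus in the standard fundamental domain has imaginary part
$A/|v|^2\ge\sqrt3/2$. So for a sublattice $\Lambda$ of index $d$ in
$\Z+\Z\tau$ with shortest nonzero vector $v$, we have
\begin{equation}
|Z(\Lambda)|\le K_0\exp\bigl(\beta Ed/|v|^2\bigr),\qquad
K_0=\sum_\nu e^{-\pi\sqrt3\,\Delta_\nu}.
\label{3.3}
\end{equation}

For a positive integer $r$ and $0<q<1$, let
\begin{equation}
U_G(r,q)=\frac1{|G|}\sum_{g\in G}\ \prod_{\text{cycles $O$ of $g$}}
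\bigl(1+rq^{|O|}\bigr).
\label{3.4}
\end{equation}
By the orbit counting lemma, this is the generating function for the
$G$-orbits of subsets $S\subset\Omega$ colored with $r$ colors, each
orbit having weight $q^{|S|}$.

\begin{prop}\label{P3.1}
For every seed and every $\beta>2\pi$, there are $r$ and $q<1$ such
that $z_G(\beta)\le U_G(r,q)$ for all permutation groups $G$.
\end{prop}

\begin{proof}
Let $O$ be an orbit of a commuting pair $(x,y)$. If $x$ acts trivially
on $O$, then
\[
e^{-\beta E|O|}Z(\Lambda_O)=\sum_\nu e^{-\beta|O|\Delta_\nu}
\le1+e^{-\beta\Delta_*(|O|-1)}\sum_{\nu}e^{-\beta\Delta_\nu}.
\]
Otherwise $1\notin\Lambda_O$, so every nonzero vector of $\Lambda_O$
has length at least $\min(2,\beta/2\pi)>1$, and we use \eqref{3.3}. We
conclude that there are an integer $K$ and a number $q_0<1$, depending
only on the seed and on $\beta$, for which $e^{-\beta
E|O|}|Z(\Lambda_O)|$ is at most $1+Kq_0^{|O|}$ in the first case and
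at most $Kq_0^{|O|}$ in the second.

We insert these bounds in \eqref{1.2} and expand the product. The
result is
\[
z_G(\beta)\le\sum_{[S]}\frac{q_0^{|S|}}{|G_S|}
\sum_{(x,y)}K^{|S/\langle x,y\rangle|}.
\]
Here $[S]$ runs over the $G$-orbits of subsets of $\Omega$, the group
$G_S$ is the setwise stabilizer of $S$, and $(x,y)$ runs over the
commuting pairs in $G_S$ for which $x$ fixes every point outside $S$.
Let $H_S$ be the group induced by $G_S$ on $S$. The element $x$ is
determined by its image in $H_S$, and the image of $y$ has
$|G_S|/|H_S|$ preimages. Hence
\[
z_G(\beta)\le\sum_{[S]}q_0^{|S|}\,\chi_K^{\orb}(H_S).
\]
Choose $\delta>0$ with $q=e^{\delta}q_0<1$. Theorem C gives
$\chi_K^{\orb}(H_S)\le e^{\delta|S|}\chi_{CK}(H_S)$. Since
$\chi_{CK}(H_S)$ is the number of $G_S$-orbits of $CK$-colorings of
$S$, the last sum is at most $U_G(CK,q)$.
\end{proof}

We also note that \eqref{1.4} is equivalent to
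\begin{equation}
\log z_G(\beta)=o(N)\qquad\text{for every }\beta>2\pi.
\label{3.5}
\end{equation}
Indeed, \eqref{3.5} is just \eqref{1.4} for $\beta>2\pi$. The case
$\beta<2\pi$ follows from it by modular invariance. The case
$\beta=2\pi$ then follows because $z_G(\beta)$ is decreasing in
$\beta$.

\begin{proof}[Proof of Theorem A]
Consider the condition
\begin{equation}
\log\theta_r(G)=o(N)\qquad\text{for every }r\ge1.
\label{3.6}
\end{equation}
By Theorem C, it is equivalent to (ii). If (iii) holds, then
$\theta_r(G)\le r^{\varepsilon N}$ for every $\varepsilon>0$ and all
large $n$, which gives \eqref{3.6}. Conversely, an invariant set with
$|S|\ge\varepsilon N$ has $|G^S|\ge r^{\varepsilon N}/\theta_r(G)$ for
every $r$, so \eqref{3.6} implies (iii).

Assume (ii). For $\beta>2\pi$, Proposition \ref{P3.1} gives $1\le
z_G(\beta)\le U_G(r,q)\le\chi_{r+1}(G)$. This proves \eqref{3.5}, and
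hence (i).

Finally, assume (i). Fix $\beta>2\pi$ and a seed $Z$, and put
$z(\beta)=\sum_\nu e^{-\beta\Delta_\nu}>1$. The untwisted sector alone
shows that
\[
z_G(\beta)\ge\frac1{|G|}\sum_{y\in G}\
\prod_{\text{cycles $O$ of $y$}}z(|O|\beta)\ge\frac{z(\beta)^{|S|}}{|G^S|}
\]
for every invariant set $S$. So $\log\theta_r(G)=o(N)$ for
$r=z(\beta)$. Every power $Z^k$ is again a seed, and passing to it
replaces $r$ by $r^k$. Since $\theta_r$ is nondecreasing in $r$, we
obtain \eqref{3.6}.
\end{proof}

Here is the example promised in the introduction. Fix a seed, let
$m=\lceil(2K_0)^n\rceil$, and let $G_n=\fS_m$ act diagonally on $n$
disjoint copies of an $m$-element set. Then $|G_n|^{1/N}\le m^{1/n}$
is bounded, so condition (iii) fails. On the other hand, for
$\beta>2\pi$ the bound \eqref{3.3} gives
$z_{G_n}(\beta)\le\chi_u^{\orb}(\fS_m)$ with $u=K_0^n=o(m)$. By
\eqref{2.1} this is $e^{o(m)}$. Thus the family has the Hawking--Page
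free energy for the given seed, but not for all seeds.

\section{Permutation groups with few orbits on finite sets}

Let $f_k(G)$ be the number of orbits of $G$ on the subsets of $\Omega$
with at most $k$ points. The number of orbits on $\Omega^k$ is then at
most $k^kf_k(G)$. For a sequence $(G_n,\Omega_n)$ of finite
permutation groups, put $\bar f_k=\limsup_nf_k(G_n)$. We call the
sequence \emph{slow} if
\begin{equation}
\liminf_{k\to\infty}\frac{\log\bar f_k}{k\log k}<1 .
\label{4.1}
\end{equation}
Since $\bar f_k$ is nondecreasing in $k$, a slow sequence has
boundedly many orbits on $\Omega_n^k$ for each $k$. Subsequences of a
slow sequence are slow. The numbers $f_k$ do not increase when we pass
to the group induced on a quotient $G$-set. Neither do they increase
when we pass to the group induced on a block $B$ by its stabilizer
$G_B$, because an element which maps a nonempty subset of $B$ into $B$
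belongs to $G_B$. So both operations preserve slowness.

We start with an obstruction to slowness. Arguments of this kind are
familiar from the study of infinite structures \cite{Mac}, \cite{BL}.

\begin{prop}\label{P4.1}
Let $\gamma>0$. Suppose that for every sufficiently large $t$ there
are infinitely many $n$ for which the pointwise stabilizer of some set
$A\subset\Omega_n$ with $|A|\le t$ has at least $\gamma t^2$ orbits on
$\Omega_n$. Then the sequence is not slow.
\end{prop}

\begin{proof}
We may assume that $A$ is nonempty. Fix an integer $h\ge2$ and put
$k=(h+1)t$. Consider the $k$-tuples whose first $t$ entries form a
fixed list of the points of $A$, repetitions being allowed. These
tuples lie in at least $(\gamma t^2)^{ht}$ different orbits. Hence
$\bar f_k\ge(\gamma t^2)^{ht}/k^k$. By monotonicity of $\bar f_k$, the
lower limit in \eqref{4.1} is at least $(h-1)/(h+1)$, and $h$ is
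arbitrary.
\end{proof}

\begin{cor}\label{C4.2}
Suppose that for every $t$ there are infinitely many $n$ with the
following property. There are two $G_n$-maps $\xi$ and $\xi'$, defined
on the same invariant subset of $\Omega_n$, such that the image of
$(\xi,\xi')$ contains a product of two $t$-element sets. Then the
sequence is not slow.
\end{cor}

\begin{proof}
Let $\omega_{ij}$ be a point with image $(a_i,b_j)$, for $1\le i,j\le
t$. The pointwise stabilizer of $\{\omega_{11},\dots,\omega_{tt}\}$
fixes all the $a_i$ and $b_j$. So the $t^2$ points $\omega_{ij}$ lie
in different orbits of this stabilizer.
\end{proof}

Next we treat primitive groups. The separation argument in the first
case of the proof follows an idea of Babai \cite{Bab}.

\begin{prop}\label{P4.3}
In a slow sequence of primitive groups whose degrees tend to infinity,
$G_n$ contains $\fA(\Omega_n)$ for all large $n$.
\end{prop}

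\begin{proof}
Suppose not. After passing to a subsequence, there is $1\le j\le5$
such that every $G_n$ is $j$-transitive but not $(j+1)$-transitive.
For an orbit $R$ on $(j+1)$-tuples of distinct points and a $j$-tuple
$c$ of distinct points, let $R(c)=\{\omega\mid(c,\omega)\in R\}$. This
set is invariant under the stabilizer of $c$, and its density
$|R(c)|/N$ does not depend on $c$. The number of orbits $R$ is bounded
and at least two. We may assume that this number is constant and that
all the densities converge. In each of the following cases, we verify
the hypothesis of Proposition \ref{P4.1}, which is a contradiction.

\emph{Case 1: the density of some $R$ tends to $\mu$ with $0<\mu<1$.}
Let $d(u,v)$ be the probability that $R(c)$ contains exactly one of
$u$ and $v$, for a uniformly random $c$. This is an invariant
pseudometric on $\Omega$, and its mean value tends to $2\mu(1-\mu)$.
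If $u\ne v$, the graph whose edges are the translates of $\{u,v\}$ is
connected, by primitivity. Its diameter is less than the number of
orbits on $\Omega^2$, which is bounded. By the triangle inequality,
there is $\kappa>0$ such that $d(u,v)\ge\kappa$ for all $u\ne v$ and
all large $n$. Now fix $t^2$ points of $\Omega$, and choose $\lfloor
t/j\rfloor$ tuples $c$ independently at random. The probability that
some two of the points are separated by none of the sets $R(c)$ is at
most $t^4(1-\kappa)^{\lfloor t/j\rfloor}$, which is less than $1$ for
large $t$. So for some choice, the common stabilizer of the tuples has
at least $t^2$ orbits.

If Case 1 does not apply, then one density tends to $1$ and the others
tend to $0$. Fix $t$, and let $a_1,\dots,a_t$ be independent uniformly
random points of $\Omega$. They are distinct with probability tending
to $1$.

\emph{Case 2: $j\ge2$.} Take $R$ with density tending to $0$, and
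choose a point $\omega(c)\in R(c)$ for every $c$. If any $j$ entries
of a $(j+1)$-tuple are prescribed, then $j$-transitivity and double
counting show that at most $|R(c)|$ values of the remaining entry give
an element of $R$. For a $j$-element set $I\subset\{1,\dots,t\}$, let
$c_I=(a_i)_{i\in I}$. Given $I\ne J$, pick $i\in J\setminus I$ and
condition on all the points other than $a_i$. We find that
$\omega(c_I)\in R(c_J)$ has probability $o(1)$. So for large $n$ we
can choose distinct points $a_i$ such that $\omega(c_I)\in R(c_J)$
holds only for $I=J$. Their pointwise stabilizer has at least $\binom
tj$ orbits.

\emph{Case 3: $j=1$.} Let $R$ be the orbit whose density tends to $1$,
and write $u\sim v$ if $(u,v)\notin R$. For large $n$ this relation is
reflexive and symmetric, and it is neither equality nor the universal
relation. By primitivity it is not transitive. Thus some pair in $R$,
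and therefore every pair in $R$, has a common neighbor. The same is
trivially true of the other pairs. So for all $u,v$ we can choose a
point $\omega(u,v)$ related to both $u$ and $v$. Each point is related
to only $o(N)$ points. Hence, with probability tending to $1$, the
relation $\omega(a_i,a_k)\sim a_h$ holds only for $h\in\{i,k\}$. The
pointwise stabilizer of the $a_i$ then has at least $\binom t2$ orbits.
\end{proof}

\begin{prop}\label{P4.4}
Every slow sequence has a subsequence of bounded height.
\end{prop}

\begin{proof}
We use induction on the upper limit of the number of orbits on
$\Omega_n^2$. This number strictly decreases under a non-injective
equivariant surjection, since such a map sends some non-diagonal orbit
and some diagonal orbit to the same orbit. There is nothing to prove
if $|\Omega_n|=1$ infinitely often. Otherwise, it suffices to find,
along a subsequence, non-injective equivariant surjections from
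$\Omega_n$ which have bounded fibres or are alternating. We assume
that no subsequence admits such maps with bounded fibres, and we
construct alternating ones. In particular $N\to\infty$, and $G\ne1$
because the number of orbits is bounded. All the statements below are
for large $n$.

Let $M$ be a minimal normal subgroup of $G$. It is a direct power of a
simple group $T$. A nontrivial $M$-orbit is a block of $G$. Inside it,
choose a minimal block $B$ with $|B|>1$. Collapsing each translate of
$B$ to a point is an equivariant surjection, so $|B|\to\infty$ by our
assumption. The group $G_B$ is primitive on $B$, and by Proposition
\ref{P4.3} it induces at least $\fA(B)$. Its normal subgroup $M\cap
G_B$ is transitive on $B$, so it also induces at least $\fA(B)$.
Therefore $M$ is nonabelian and its exponent tends to infinity. Thus
$T$ is nonabelian and $|T|\to\infty$.

We will apply the following observation twice. Let $Y$ be a block with
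$|Y|>1$. Let $L$ be a normal subgroup of $G_Y$ which is transitive on
$Y$ and is a direct product of nonabelian simple groups, the smallest
order of which tends to infinity. Then $Y$ has a quotient $G_Y$-set
$Y'$ on which one simple factor of $L$ acts as $\fA(Y')$, while the
others act trivially. Indeed, take a primitive quotient $Y'$ with more
than one point. Some factor of $L$ acts faithfully on it, so
$|Y'|\to\infty$. By Proposition \ref{P4.3}, $G_Y$ induces $\fA(Y')$ or
$\fS(Y')$. The image of $L$ is a nontrivial perfect normal subgroup,
so it is $\fA(Y')$.

First take $Y$ to be a nontrivial $M$-orbit and $L=M$. We find that
$T\cong\fA_m$ with $m\to\infty$, and we obtain a $G_Y$-map $Y\to
Y'\to\Xi(M)$. It extends to a $G$-map on the $G$-orbit containing $Y$.
Doing this for each of the boundedly many $G$-orbits on which $M$ acts
nontrivially, we get a $G$-map
\[
\xi:\Omega\setminus\Omega^M\longrightarrow\Xi(M),
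\]
where $\Omega^M$ is the fixed set of $M$. It takes each $M$-orbit onto
some $\Xi_j$.

We claim that $\xi$ is injective on each $M$-orbit $O$. Suppose that
this fails for infinitely many $n$, and let $Y=O\cap\xi^{-1}(a)$ have
more than one point, where $a\in\Xi_j$. Then $Y$ is a block, and
$L=M\cap G_Y$ is the stabilizer of $a$ in $M$. It is transitive on
$Y$, and it is a product of $\fA_{m-1}$ and copies of $\fA_m$. The
observation provides a quotient $Y'$ and a simple factor $T'$ of $L$.
Being the only factor that moves $Y'$, the group $T'$ is normal in
$G_Y$. It has one nontrivial orbit $\Xi'$ on $\Xi(M)$, namely
$\Xi_j\setminus\{a\}$ or some $\Xi_{j'}$ with $j'\ne j$. Both $Y'$ and
$\Xi'$ are isomorphic to $\Xi(T')$ as $G_Y$-sets. So there is a
$G_Y$-map $Y\to\Xi'$, which extends to a $G$-map $\xi'$ from the
$G$-orbit containing $Y$ to $\Xi(M)$. The image of $(\xi,\xi')$
contains a pair of distinct points of $\Xi(M)$, and with it the
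$M$-orbit of this pair. For $m\ge2t$, this orbit contains a product of
two $t$-element sets. This contradicts Corollary \ref{C4.2}, and the
claim follows.

If a fibre of $\xi$ has $t$ points, then $t$ different $M$-orbits are
mapped onto the same $\Xi_j$. Corollary \ref{C4.2}, applied to $\xi$
and to the projection to $\Omega/M$, now shows that the fibres of
$\xi$ are bounded. Extend $\xi$ by the identity of $\Omega^M$. By our
assumption, the resulting map is injective. Thus different nontrivial
$M$-orbits are moved by different simple factors of $M$, and $M$ is
the product of the alternating groups of its orbits. So
$\Omega\to\Omega/M$ is a non-injective alternating surjection, as
required.
\end{proof}

\section{Hagedorn growth of large $N$ limits}

We first bound the partition function of a group of given height. By
Proposition \ref{P3.1}, only colored subsets have to be counted.

\begin{prop}\label{P5.1}
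Fix a seed, a number $\beta>2\pi$, and an integer $b$. Then
$z_G(\beta)$ is bounded over all permutation groups $G$ of height at
most $b$.
\end{prop}

\begin{proof}
It suffices to bound $U_G(r,q)$ for fixed $r$ and $q<1$. Let
$\Omega\to\Omega'$ be an equivariant surjection which is alternating
or has fibres of size at most $b$, and let $G'$ be the group induced
on $\Omega'$. We show that
\begin{equation}
U_G(r,q)\le U_{G'}(r',q),
\label{5.1}
\end{equation}
with an integer $r'$ depending only on $r$, $q$ and $b$. The
proposition follows by applying this at most $b$ times.

Suppose that the fibres have size at most $b$. Over a cycle of length
$l$ of $g$ on $\Omega'$, there are at most $b$ cycles, each of length
at least $l$. Their contribution to \eqref{3.4} is at most
$(1+rq^l)^b\le1+(1+r)^bq^l$. This gives \eqref{5.1}.

Suppose that the map is alternating, and let $A\subset G$ be the
product of the alternating groups of the fibres. We average the
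product in \eqref{3.4} over a coset of $A$. Choose one fibre over each
cycle in $\Omega'$. The first return maps to these fibres are
independent, and each is uniformly distributed on a coset of the
alternating group. Consider a cycle of length $l$, with fibre of size
$m$ and first return map $\pi$. It contributes
\[
\Phi(\pi)=\prod_{\text{cycles $O$ of $\pi$}}\bigl(1+rq^{l|O|}\bigr).
\]
The average of $\Phi$ over $\fS_m$ counts the $r$-colored subsets of
an $m$-element set up to permutation, with weight $q^l$ for each
point. So it is at most $(1-q^l)^{-r}$. Since $\Phi-1\ge0$, the
average of $\Phi$ over a coset of $\fA_m$ is at most
\[
1+2\bigl((1-q^l)^{-r}-1\bigr)\le1+2r(1-q)^{-r-1}q^l .
\]
This gives \eqref{5.1} in the second case.
\end{proof}

The matching lower bound comes from long cycles, as it does for the
symmetric orbifold \cite{K}, \cite{HKS}. Let $\cH^{(l)}$ be the span
of the states $\nu$ for which $l$ divides $s_\nu$, graded by the
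dimension \eqref{3.1}. These are the rotation invariant states on a
cycle of length $l$.

\begin{prop}\label{P5.2}
Let $0<\varepsilon<2E$. As $l\to\infty$, the number of states in
$\cH^{(l)}$ of dimension at most $(2E+\varepsilon)l$ is at least
$\exp\bigl(2\pi(2E-\varepsilon)l-o(l)\bigr)$.
\end{prop}

\begin{proof}
For $\beta>0$ and $\tau=i\beta/2\pi$, the trace of $e^{-\beta\Delta}$
on $\cH^{(l)}$ is
\[
h_l(\beta)=\frac{e^{-\beta El}}{l}\sum_{b=0}^{l-1}
Z\Bigl(\frac{\tau+b}{l}\Bigr).
\]
The term with $b=0$ is $Z(-l/\tau)=e^{4\pi^2El/\beta}(1+o(1))$. For
$b\ne0$, the lattice $\Z l+\Z(\tau+b)$ does not contain $\tau$. Its
nonzero vectors have squared length at least
$\min(l^2,\,1+|\tau|^2,\,4|\tau|^2)$, and for large $l$ this exceeds
$|\tau|^2$ by a fixed factor. By \eqref{3.3}, these terms are
exponentially smaller than the first one. Hence
\[
\lim_{l\to\infty}\frac1l\log h_l(\beta)=\varphi(\beta),\qquad
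\varphi(\beta)=E\Bigl(\frac{4\pi^2}{\beta}-\beta\Bigr).
\]
We have $\varphi(2\pi)=0$ and $\varphi'(2\pi)=-2E$. So there is
$0<\sigma<2\pi$ with
\[
\varphi(2\pi-\sigma)<\sigma(2E+\varepsilon),\qquad
\varphi(2\pi+\sigma)<-\sigma(2E-\varepsilon).
\]
The states of dimension greater than $(2E+\varepsilon)l$ contribute at
most $e^{-\sigma(2E+\varepsilon)l}h_l(2\pi-\sigma)$ to $h_l(2\pi)$.
Those of dimension less than $(2E-\varepsilon)l$ contribute at most
$e^{\sigma(2E-\varepsilon)l}h_l(2\pi+\sigma)$. Both amounts are
exponentially small in $l$, whereas $\log h_l(2\pi)=o(l)$. Each of the
remaining states contributes at most $e^{-2\pi(2E-\varepsilon)l}$, and
the proposition follows.
\end{proof}

We now combine these estimates with the results of \S4.

\begin{proof}[Proof of Theorem B]
(i) For $\beta>2\pi$, Proposition \ref{P5.1} shows that
$z_{G_n}(\beta)$ is bounded. This gives \eqref{3.5}, and hence
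\eqref{1.4}. Since $\rho_G(\Delta)\le e^{\beta\Delta}z_G(\beta)$, it
also shows that the upper limit of $\log\rho(\Delta)/\Delta$ is at
most $2\pi$.

For the lower limit we may pass to subsequences, as this does not
change $\rho$. Choose chains as in the definition of height. We may
assume that they have the same length, and that in each position the
largest fibre size is either bounded or tends to infinity. The latter
happens somewhere because $N\to\infty$. Taking the first such
position, we obtain equivariant surjections
\[
\Omega\longrightarrow\Omega'\longrightarrow\Omega''.
\]
The first has fibres of size at most a constant $b\ge2$. The second is
alternating, and it has a fibre $B$ with $|B|\to\infty$. Since
$\fA(B)$ is transitive on $B$, all the points of $B$ have the same
number $u\le b$ of preimages in $\Omega$. We may assume that $u$ does
not depend on $n$.

Fix $l>1$ with $l\equiv1\pmod{b!}$. Since $l$ is odd, for large $n$
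there is $g\in G$ which induces an $l$-cycle inside $B$ and fixes all
the other points of $\Omega'$. Put $x=g^{b!}$. It induces an $l$-cycle
on $\Omega'$, and it acts trivially on the fibres over the fixed
points. Also $x^l=(g^l)^{b!}=1$, because $g^l$ preserves every fibre.
Thus $x$ has exactly $u$ nontrivial cycles on $\Omega$, all of length
$l$. Placing the vacuum on the fixed points of $x$, we embed the $u$-th
symmetric power of $\cH^{(l)}$ in $\cH_x$. The image is fixed by the
centralizer of $x$ in $\fS(\Omega)$, so it lies in \eqref{3.2}. By
Proposition \ref{P5.2},
\[
\rho\bigl(u(2E+\varepsilon)l\bigr)\ge
\frac1{u!}\exp\bigl(2\pi u(2E-\varepsilon)l-o(l)\bigr).
\]
Here $l$ runs through an arithmetic progression, and $\rho$ is
nondecreasing. So the lower limit of $\log\rho(\Delta)/\Delta$ is at
least $2\pi(2E-\varepsilon)/(2E+\varepsilon)$. Letting
$\varepsilon\to0$, we obtain \eqref{1.5}.

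(ii) Pass to a subsequence whose heights tend to infinity. By
Proposition \ref{P4.4}, it is not slow. Given a subset of $\Omega$,
place a fixed state of dimension $\Delta_*$ on its points and the
vacuum elsewhere. Different orbits of subsets give different untwisted
states, so $\rho(k\Delta_*)\ge\bar f_k$. Since \eqref{4.1} fails, this
proves \eqref{1.6}.

Finally, let $\fS_n\times\fS_n$ act on an $n\times n$ array. The row
and column maps satisfy the hypothesis of Corollary \ref{C4.2}, so the
sequence is not slow. A nontrivial element moves at least $2n$ points.
By \eqref{3.1}, there is no twisted state of dimension at most
$\Delta$ once $n$ is large. An untwisted state of dimension at most
$\Delta$ differs from the vacuum in at most
$k=\lfloor\Delta/\Delta_*\rfloor$ cells, and these can be moved into a
fixed $k\times k$ corner. So the family has a large $N$ limit. It
satisfies \eqref{1.6} as above, and its heights are unbounded by (i).
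There are at most $e^{\Delta}\bigl(\sum_\nu e^{-\Delta_\nu}\bigr)^k$
ways to place states of total dimension at most $\Delta$ on $k$ given
cells. Hence
\[
\rho(\Delta)\le\binom{k^2}{k}\,e^{\Delta}
\Bigl(\sum_\nu e^{-\Delta_\nu}\Bigr)^{k}=e^{k\log k+O(k)},
\]
and equality holds in \eqref{1.6}.
\end{proof}

\end{document}
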